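\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\res}{res}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{The bilinear identity for three-profile dessins d'enfants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a Hirota bilinear identity for the generating function of dessins d'enfants with arbitrary weights on all three ramification profiles. It holds more generally for branched covers of a Riemann surface of any genus with any number of profiles. The identity expresses the Kadomtsev--Petviashvili (KP) bilinear residue as a sum of correction terms, finitely many in each degree, which are all given by one explicit residue recursion. For two-profile Belyi morphisms the corrections vanish, and we recover the theorem that their generating function is a KP tau function. The sum terminates only for the sphere with two branch points, where it is the Toda lattice identity. In all cases the identity implies a Toda-type equation that determines the Hurwitz numbers recursively.
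\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Hurwitz numbers count branched covers of a Riemann surface with prescribed ramification profiles over given points. Covers of $\mathbb CP^1$ branched over $0$, $1$, and $\infty$ are the Belyi morphisms, or Grothendieck's {\it dessins d'enfants}. Their three profiles list the degrees of the black vertices, white vertices, and faces of a bipartite fat graph.

As long as at most two profiles are recorded, Hurwitz numbers are governed by classical integrable hierarchies. Okounkov \cite{Ok} found the Toda lattice equations for double Hurwitz numbers. The hypergeometric tau functions of Orlov and Shcherbin \cite{OS} allow further branch points at which only the number of preimages is recorded; see Goulden and Jackson \cite{GJ} and Harnad and Orlov \cite{HO}. For dessins, Zograf \cite{Zog} obtained the KP hierarchy for one profile from a cut-and-join equation, and Ambj{\o}rn and Chekhov \cite{AC} obtained it for two profiles from a generalized Kontsevich model.

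Our {\bf counting problem} retains all the profiles. Fix $m\ge1$ points $P_1,\dots,P_m$ on a compact Riemann surface of genus $g$, and give the weight $p^{(a)}_r$ to every preimage of $P_a$ with ramification index $r$. Let $Z$ be the weighted sum over all covers $f$, not necessarily connected, that are unramified elsewhere, each taken with the factor $1/|\mathrm{Aut}\,f|$. By the Frobenius formula (see \cite{LZ}),
\begin{equation}\label{Z}
Z=\sum_\lambda H_\lambda^{\nu}\prod_{a=1}^m s_\lambda\bigl(p^{(a)}\bigr),\qquad \nu:=2g-2+m,
\end{equation}
where $s_\lambda$ is the Schur function written in power sums and $H_\lambda$ is the product of hook lengths. We assume $\nu\ge0$, which excludes only the case $Z=e^{p_1}$. Dessins correspond to $g=0$, $m=3$. By the Riemann--Hurwitz formula, a parameter $N$ recording the genus of the cover can be absorbed into the times. For example, the two-profile function of \cite{AC} is obtained for $p^{(1)}_r=N\mathfrak t_r$, $p^{(2)}_r=Nt_r$, and $p^{(3)}_r=\beta N^{1-r}$. We can therefore state the main result of that paper as follows.

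\begin{theorem}\label{thm:AC}{\rm(\cite{AC}; see also \cite{OS}, \cite{GJ})}
If $g=0$, $m=3$, and the weights $p^{(3)}_r$ form a geometric progression, then $Z$ is a KP tau function in the times $p^{(1)}$.
\end{theorem}

For generic weights at the third point, $Z$ is not a KP tau function, as Alexandrov, Mironov, Morozov, and Natanzon observed \cite{AMMN1}, \cite{AMMN2}. The absence of a substitute for triple Hurwitz numbers is noted in \cite{AMMN2} and in the survey by Kazarian and Lando \cite{KL}. The closest result that we know of is due to Ben Dali \cite{BD}, who found {\it linear} differential equations for a version of the series with all profiles. For a related object, the Gromov--Witten potential of a projective line with three orbifold points, Milanov, Shen, and Tseng \cite{MST} found bilinear equations in the Fano case; see \cite{Mil} for elliptic orbifold lines.

We prove a bilinear identity for (\ref{Z}) with no restriction on the weights, on $m$, or on $g$. In terms of the currents $F(x)$, $E_a(x)$, and $Y(x)$ of Sec.~\ref{s:model}, it reads
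\begin{equation}\label{main}
F(x)\,\tau_k\otimes\tau_l=\Bigl[\,\sum_{n\ge1}K_n(x)\,\tau_{k-n}\otimes\tau_{l+n}\Bigr]_{<0},\qquad k,l\in\mathbb Z.
\end{equation}
Here $\tau_k$ is $Z$ regarded as a fermionic state of charge $k$, the two factors have independent times, and $[\,\cdot\,]_{<0}$ retains the negative powers of $x$. For $k=l$, the coefficient of $x^{-1}$ on the left is the KP bilinear residue. The {\it kernels} $K_n$ are differential polynomials given by the explicit recursion (\ref{rec}). For dessins,
\begin{equation}\label{K123}
\begin{gathered}
K_1=YE_2E_3,\qquad K_2=-\tfrac14\,Y^2E_1E_2^2E_3^2,\\
K_3=-\tfrac1{72}\,Y^3E_1^2E_2^3E_3^3\bigl[2L_0^2+L_0(2L_1+3L_2+3L_3)+L_1^2+3L_2^2+3L_3^2\bigr],
\end{gathered}
\end{equation}
where $L_0=Y'/Y$ and $L_a=E_a'/E_a$.

Two ideas in the proof have precedents. Adding terms one at a time so as to cancel poles is the principle behind the $q$-characters of Frenkel and Reshetikhin \cite{FR} and Nekrasov's $qq$-characters \cite{Nek}. The relation for two colliding points in Appendix~\ref{s:app} is analogous to the residue axiom for form factors \cite{Smi}; similar conditions occur for arc spaces of Segre varieties \cite{DFMM}.

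In Sec.~\ref{s:model}, we define the currents and reduce (\ref{main}) to a statement about rational functions. In Sec.~\ref{s:constraints}, we turn this statement into constraint equations for the kernels, which we solve in Sec.~\ref{s:solve}. Section~\ref{s:identity} contains the main result, Theorem~\ref{thm:main}. There we also deduce Theorem~\ref{thm:AC} and a Toda-type equation from it and prove a converse. We end with some questions that remain open.

All generating functions are formal series. A prime denotes a derivative, and $\Delta(z_1,\dots,z_s)=\prod_{i<j}(z_i-z_j)$.

\section{The model}\label{s:model}

\subsection{The currents}
We use the boson--fermion correspondence \cite{MJD}. A state of charge $k$ is a set $S=\{\lambda_i-i+k:\ i\ge1\}\subset\mathbb Z$, and we identify $|S\rangle$ with $s_\lambda(p)$. The operator $\psi_i$ adds $i$ to $S$ with the sign $(-1)^{\#\{s\in S:\,s>i\}}$, and $\psi_i^*$ is its adjoint. On states of charge $k$,
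\begin{equation}\label{vertex}
\begin{aligned}
\sum_i\psi_iz^i&=z^k\,e^{\sum_r p_rz^r/r}\,e^{-\sum_r z^{-r}\partial/\partial p_r},\\
\sum_i\psi^*_iz^{-i}&=z^{1-k}\,e^{-\sum_r p_rz^r/r}\,e^{\sum_r z^{-r}\partial/\partial p_r}.
\end{aligned}
\end{equation}
The hook product $H_S:=H_\lambda$ is the product of $s-t$ over all $s\in S$ and $t\notin S$ with $t<s$. Hence, for distinct $i,j\notin S$,
\begin{equation}\label{hook}
H_{S\cup\{i,j\}}\,H_S=H_{S\cup\{i\}}\,H_{S\cup\{j\}}/|i-j|.
\end{equation}
It costs nothing to include a hypergeometric deformation. Choose nonzero numbers $\mu_i$ and $\mu_S$ such that $\mu_{S\cup\{i\}}=\mu_i\mu_S$ for $i\notin S$, and set
\begin{equation}\label{tau}
\tau_k=\sum_{S\text{ of charge }k}\mu_SH_S^\nu\,|S\rangle^{\otimes m}.
\end{equation}
This inserts a product over the contents of $\lambda$ into (\ref{Z}). If all $\mu_S=1$, then every $\tau_k$ equals $Z$ as a function of the times.

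In a product $\tau_k\otimes\tau_l$, the first factor depends on the times $p^{(a)}$ and the second on independent times $\bar p^{(a)}$. For $j\ge0$ we let the operators
\[
e_{a,j}=\sum_i i^j\,\psi_i\otimes\psi_i^*,\quad f_{a,j}=\sum_i i^j\,\psi^*_i\otimes\psi_i,\quad
J_{a,j}=\sum_i i^j(\psi_i\psi_i^*\otimes1-1\otimes\psi_i\psi_i^*)
\]
act on $p^{(a)}$ and $\bar p^{(a)}$. The tensor products carry no extra signs. Formulas (\ref{vertex}) express these operators through shifts of times. In particular, for equal charges,
\[
f_{1,0}\,\tau\otimes\tau=\oint\frac{dz}{2\pi i}\,e^{\sum_r(\bar p_r-p_r)z^r/r}\,\tau(p_r+z^{-r})\,\tau(\bar p_r-z^{-r}),
\]
and the KP hierarchy is the vanishing of this expression. The currents are
\[
E_a(x)=\sum_{j\ge0}\frac{e_{a,j}}{x^{j+1}},\qquad F(x)=\sum_{j\ge0}\frac{f_{1,j}}{x^{j+1}},\qquad
Y(x)=x^{-J_{1,0}}\exp\sum_{j\ge1}\frac{J_{1,j}}{jx^{j}}.
\]

A {\it differential polynomial} $K=K[Y,E]$ is a polynomial with rational coefficients in $Y^{\pm1}$, $E_1,\dots,E_m$, and their derivatives. The {\it weight} of a monomial is the number of derivatives in it plus its total degree in the $E_a$. We obtain an operator $K(x)$ by substituting the currents, with all factors involving $Y$ acting first.

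\subsection{Reduction to finitely many sites}
Acting on $|S\rangle\otimes|T\rangle$, the currents preserve the intersection $C=S\cap T$ and the symmetric difference $X=\{h_1,\dots,h_M\}$ of $S$ and $T$. The {\it sector} $(C,X)$ is spanned by the basis vectors that have these $C$ and $X$ in each of the $m$ sets of times. We call $1,\dots,M$ the {\it sites}. For a set $A$ of sites, put $h_A=(h_i)_{i\in A}$ and
\[
w_A=\prod_{i\in A,\ j\notin A}(h_i-h_j),\qquad \omega_A=(-1)^{\binom{|A|}2}w_A,\qquad
Y_A(x)=\frac{\prod_{j\notin A}(x-h_j)}{\prod_{i\in A}(x-h_i)}.
\]

The operators $\theta_i=\psi_{h_i}\otimes\psi^*_{h_i}$ commute and have zero squares. The operator $\theta_i$ moves $h_i$ from $T$ to $S$ with the sign $(-1)^{\#\{j:\,h_j>h_i\}}$. We identify $\theta_A=\prod_{i\in A}\theta_i$ with its value on $|C\rangle\otimes|C\cup X\rangle$. Then
\begin{equation}\label{sign}
\theta_A=\operatorname{sgn}(\omega_A)\,|S\rangle\otimes|T\rangle,\qquad S=C\cup h_A,\quad T=C\cup(X\setminus h_A).
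\end{equation}
By (\ref{hook}), $H_S=H_C\,|\Delta(h_A)|^{-1}\prod_{i\in A}(H_{C\cup\{h_i\}}/H_C)$, and similarly for $T$. Therefore
\begin{equation}\label{HH}
H_SH_T=\mathrm{const}\cdot|\omega_A|,\qquad \mu_S\mu_T=\mathrm{const},
\end{equation}
with constants that depend only on the sector. We write $\theta_i^{(a)}$ for $\theta_i$ in the $a$th set of times and put $\Theta_A=\prod_a\theta_A^{(a)}$. Since $\nu\equiv m\pmod 2$, we have proved the following lemma.

\begin{lm}\label{lm:sector}
The component of $\sum_{k,l}\tau_k\otimes\tau_l$ in the sector $(C,X)$ is a nonzero multiple of $\sum_A\omega_A^\nu\Theta_A$. In this sector,
\[
E_a(x)=\sum_{i=1}^M\frac{\theta_i^{(a)}}{x-h_i},\qquad F(x)=\sum_{i=1}^M\frac{\partial_i}{x-h_i},\qquad Y(x)\Theta_A=Y_A(x)\Theta_A,
\]
where $\partial_i$ deletes the factor $\theta^{(1)}_i$ from a monomial and annihilates monomials without it.
\end{lm}

\section{Constraint equations for the kernels}\label{s:constraints}

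We call a differential polynomial $K_n$ {\it admissible} if it is homogeneous of degree $\nu n$ in $Y$, of degree $n-1$ in $E_1$, and of degree $n$ in each of $E_2,\dots,E_m$. We put $K_0=-F$. By Lemma~\ref{lm:sector}, identity (\ref{main}) in the sector $(C,X)$ states that the rational function
\begin{equation}\label{Psi}
\Psi_{M,n}(x)=\sum_{|A|\le n}K_{n-|A|}[Y_A,E]\;\omega_A^\nu\Theta_A
\end{equation}
is a polynomial in $x$. Here $n$ is $k$ minus the charge of $C$. Every finite $X\subset\mathbb Z$ and every $n$ occur for suitable $k,l$, so from now on we treat the $h_i$ as independent variables.

We compute the pole of (\ref{Psi}) at $\eps:=x-h_i=0$. For $i\notin A$, let $\hat Y_A$ and $\hat E_a$ be formed from the sites other than $i$. Then
\[
Y_A=\eps\hat Y_A,\qquad Y_{A\cup\{i\}}=\hat Y_A/\eps,\qquad E_a=\hat E_a+\theta_i^{(a)}/\eps,\qquad
\omega_{A\cup\{i\}}=\hat Y_A(h_i)\,\omega_A.
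\]
Pairing $A$ with $A\cup\{i\}$, we obtain, up to terms regular at $\eps=0$,
\begin{equation}\label{pole}
\Psi_{M,n}\equiv\sum_{A\not\ni i,\ |A|<n}R_{n-|A|}[\hat Y_A,\hat E]\;\omega_A^\nu\Theta_A,
\end{equation}
where, with the index $i$ omitted,
\begin{equation}\label{R}
\begin{aligned}
R_1&=K_1[\eps Y,E+\theta/\eps]-\theta^{(2)}\cdots\theta^{(m)}\,Y^\nu/\eps,\\
R_n&=K_n[\eps Y,E+\theta/\eps]+\theta^{(1)}\cdots\theta^{(m)}\,Y(x-\eps)^\nu\,K_{n-1}[Y/\eps,E],\qquad n\ge2.
\end{aligned}
\end{equation}
In these formulas $\eps'=1$, and $Y(x-\eps)$ stands for its Taylor series. Thus $R_n$ is a Laurent series in $\eps$ whose coefficients are differential polynomials multiplied by monomials in the $\theta^{(a)}$. The {\it constraint equations} require that no $R_n$ contain negative powers of $\eps$.

To pass from (\ref{pole}) back to (\ref{R}), we need to know that sufficiently many sites detect a differential polynomial.

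\begin{lm}\label{lm:indep}
Let $Q\ne0$ be a differential polynomial homogeneous in $Y$ and in each $E_a$. For large $M$, the value of $Q[Y_\emptyset,E]$ at $x=0$ is not identically zero. If $Y'$ does not divide $Q$, then this value is not identically zero on the hypersurface $Y_\emptyset'(0)=0$ either.
\end{lm}

\begin{proof}
Up to a power of $Y$, $Q$ is a polynomial in $(\log Y)^{(j)}$, $1\le j\le D$, and in the $E_a$ and their derivatives. Put $y_i=-1/h_i$. At $x=0$, the quantities $(\log Y)^{(j)}$ and $E_a^{(j-1)}$ are nonzero multiples of $\sum_iy_i^j$ and $\sum_iy_i^j\theta_i^{(a)}$. Choose disjoint sets of sites $A_a$ with $|A_a|=\deg_{E_a}Q$, and take the coefficient of $\prod_a\theta^{(a)}_{A_a}$. Distinct monomials in the $E_a^{(j)}$ give nonzero multiples of distinct products of monomial symmetric functions of the $y_i$ with $i\in\bigcup_a A_a$. If at least $D$ sites remain, then these $y_i$ and the first $D$ power sums take arbitrary values independently. Both claims follow, because $Y'_\emptyset(0)=0$ is the hyperplane $\sum_iy_i=0$.
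\end{proof}

\begin{lm}\label{lm:constraints}
Let the $K_n$ be admissible. If $R_1,\dots,R_n$ are regular, then $\Psi_{M,n}$ is a polynomial in $x$ and the $h_i$. Identity (\ref{main}) holds for all $k,l$ if and only if all the $R_n$ are regular. If it holds and $\nu>0$, then $K_n\ne0$ for every $n$.
\end{lm}

\begin{proof}
The only possible denominators in (\ref{Psi}) are the $x-h_i$. So (\ref{pole}) gives the first claim and the ``if'' part of the second. Conversely, suppose that (\ref{main}) holds and that $R_1,\dots,R_{n-1}$ are regular. Only $A=\emptyset$ contributes to the pole in (\ref{pole}), and so the polar coefficients of $R_n$ vanish on $(\hat Y_\emptyset,\hat E)$ for every $M$. By Lemma~\ref{lm:indep}, they are zero.

For the last claim, regularity of $R_1$ forces $K_1\ne0$. Let $n\ge2$ and write $K_{n-1}=Y^{\nu(n-1)}Q\neq0$. The substitution $Y\to Y/\eps$ adds a multiple of $\eps^{-j}$ to $(\log Y)^{(j)}$, so it turns $Q$ into a nonzero polynomial in $1/\eps$. It also produces the factor $\eps^{-\nu(n-1)}$. The second term of $R_n$ therefore has a pole, and $K_n\ne0$.
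\end{proof}

\section{Solving the constraint equations}\label{s:solve}

\subsection{The recursion formula}
Direct substitution shows that $R_1$ is regular for
\begin{equation}\label{K1}
K_1=Y^{m-2}\,(Y')^{2g}\,E_2\cdots E_m .
\end{equation}
To describe the other kernels, we write differential polynomials in $E_a$ as determinants. For Laurent polynomials $\phi_1,\dots,\phi_s$ in $z-x$ of degree at most $s-2$, put
\begin{equation}\label{bracket}
\langle\phi_1,\dots,\phi_s\rangle_a=\frac{(-1)^s}{s!}\res_{z_1=x}\cdots\res_{z_s=x}
\frac{\det\|\phi_i(z_j)\|}{\Delta(z_1,\dots,z_s)}\prod_{j=1}^sE_a(z_j)\,dz_j ,
\end{equation}
the empty bracket being $1$. Let $y=1/(x-z)$. For $\phi_i=y^{\lambda_i-i+2}$, the ratio in (\ref{bracket}) equals $y_1\cdots y_s\,s_\lambda(y_1,\dots,y_s)$. The bracket therefore identifies the $s$th exterior power of this space of Laurent polynomials with the space of differential polynomials of degree $s$ in $E_a$ alone. For example, $\langle y,1,\dots,y^{2-s}\rangle_a=E_a^s/s!$.

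We introduce one more variable $h$ and define linear operators $\mathsf T$ and $\mathsf S_a$ by
\begin{equation}\label{TS}
\begin{gathered}
\hat Y(z)=\frac{Y(z)-Y(h)}{z-h},\qquad \mathsf T\phi=(h-z)\phi-Y(h)\bigl[\phi/\hat Y\bigr]_-,\\
\mathsf S_a\langle\phi_1,\dots,\phi_s\rangle_a=\Bigl\langle\frac1{h-z},\mathsf T\phi_1,\dots,\mathsf T\phi_s\Bigr\rangle_a .
\end{gathered}
\end{equation}
Here $[\,\cdot\,]_-$ is the principal part at $z=x$, and everything, including $1/(h-z)$, is expanded in powers of $h-x$. The operator $\mathsf S_a$ treats all factors not involving $E_a$ as scalars. For $n\ge2$ we set
\begin{equation}\label{rec}
K_n=\res_{h=x}\ Y(h)^{m-1}\,Y'(h)^{2g-1}\ \mathsf S_1\cdots\mathsf S_m\,
K_{n-1}\Bigl[\frac{Y(z)-Y(h)}{(z-h)^2},E\Bigr]\,dh .
\end{equation}
In the last factor, $Y^{(j)}$ is replaced by the $j$th $z$-derivative of the indicated function at $z=x$.

Since the constant term of $\hat Y$ is $Y'(x)$, formula (\ref{rec}) appears to contain negative powers of $Y'$. These would create new poles in (\ref{Psi}), and the main point is that they cancel.

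\begin{lm}\label{lm:solve}
Formulas (\ref{K1}) and (\ref{rec}) define admissible differential polynomials $K_n$ of weight $\nu n^2+1$, and all the corresponding $R_n$ are regular.
\end{lm}

\begin{remark}
From (\ref{TS}) we find
\[
\mathsf S_a\frac{E_a^{s-1}}{(s-1)!}=\frac{E_a^s}{s!}+(h-x)\biggl[\frac{E_a^{s-1}E_a'}{(s-1)!}+\frac{Y}{2Y'}\,\frac{E_a^{s-2}(E_a')^2}{(s-2)!}\biggr]+O\bigl((h-x)^2\bigr),
\]
where the last term in the brackets is absent for $s=1$. For dessins the poles in (\ref{rec}) at $n=2$ and $n=3$ have orders one and two, so this expansion gives (\ref{K123}). For $g=0$, $m=2$ there is no pole. Then $K_1=E_2$, all other kernels vanish, and (\ref{main}) reduces to the bilinear identities for diagonal Toda lattice tau functions.
\end{remark}

\subsection{Proof of Lemma~\ref{lm:solve}}
The claim holds for $n=1$. Let $n\ge2$ and assume it for $K_1,\dots,K_{n-1}$. Then (\ref{rec}) is a differential polynomial divided by a power of $Y'$, and it has the required degrees in $Y$ and the $E_a$. We take a large number $M$ of sites and write
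\[
Y(z)=Y_\emptyset(z)=z^M+u_{M-1}z^{M-1}+\dots+u_0 .
\]
Let $\rho(x)$ be the sum (\ref{Psi}) without the term $A=\emptyset$; it involves only the kernels already constructed. We cancel the poles of $\rho(0)$ by subtracting a principal part in $u_0$, and then identify this principal part with (\ref{rec}).

\smallskip
{\it Step 1: interpolation.} By the residue theorem, the value of (\ref{bracket}) in our sector is
\begin{equation}\label{iota}
\sum_{|A|=s}\frac{\det\|\phi_i(h_j)\|_{j\in A}}{\Delta(h_A)}\,\theta_A^{(a)} .
\end{equation}
This expression makes sense for any functions $\phi_i$ defined at the roots of $Y$. Let $\mathcal P$ be the space of polynomials of degree less than $M$, and let
\[
V=\Lambda^{n-1}\mathcal P\otimes(\Lambda^n\mathcal P)^{\otimes(m-1)}.
\]
If the roots are distinct, then (\ref{iota}) defines an isomorphism $\iota_Y$ of $V$ onto the space of polynomials in the $\theta_i^{(a)}$ of multidegree $(n-1,n,\dots,n)$. Its matrix entries are polynomials in the $h_i$.

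Division by a power of the monic polynomial $Y(x)$ gives $\rho=\rho_++\rho_-$, where $\rho_+$ is a polynomial in $x$ and the $h_i$, and $\rho_-\to0$ as $x\to\infty$. Put
\[
\mathsf c(Y)=\iota_Y^{-1}\rho_-(0)\in V .
\]
Since $\rho_-$ is invariant under permutations of sites, $\mathsf c$ is a symmetric rational function of the $h_i$. Its poles can lie only on $h_i=0$ and $h_i=h_j$, and we show in Appendix~\ref{s:app} that there are none on $h_i=h_j$. Hence $\mathsf c$ is a polynomial in $u_0^{\pm1},u_1,\dots,u_{M-1}$.

Let $\mathsf c_-$ be the part of $\mathsf c$ with negative powers of $u_0$, and let $\kappa=\iota_Y\mathsf c_-$. Then $\kappa$ is a Laurent polynomial in the $h_i$, and $\rho(0)-\kappa$ is a polynomial. By the induction hypothesis, a term of $\rho(0)$ with $|A|=s$ is homogeneous in the $h_i$ of degree
\[
\nu s(M-s)+\nu(n-s)(M-2s)-\nu(n-s)^2-1=\nu nM-(\nu n^2+1).
\]
Our construction commutes with rescaling the $h_i$, so $\kappa$ has the same degree.

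\smallskip
{\it Step 2: computing $\kappa$.} Regarding $\mathsf c$ as a function of $u_0$, we have $\mathsf c_-(u_0)=\res_{v=0}\mathsf c(v)\,dv/(u_0-v)$. For generic $Y$ we may substitute $v=Y(0)-Y(h)$, which gives
\begin{equation}\label{pencil}
\mathsf c_-(Y)=-\res_{h=0}\ \mathsf c(Y_h)\,\frac{Y'(h)}{Y(h)}\,dh,\qquad Y_h(z):=Y(z)-Y(h)=(z-h)\hat Y(z).
\end{equation}
Label the root $h$ of $Y_h$ as site $1$. Near $h=0$ the roots of $Y_h$ stay distinct, and all except $h$ stay away from zero. In particular, $\iota_{Y_h}^{-1}$ is regular. The pairing that led to (\ref{pole}) cancels all poles of $\rho$ at site $1$ except that of the term $A=\{1\}$. In (\ref{pencil}) we may therefore replace $\rho_-(0)$ by this term,
\begin{equation}\label{datum}
\theta_1^{(1)}\cdots\theta_1^{(m)}\ Y'(h)^\nu\,K_{n-1}\bigl[\hat Y/(z-h),E\bigr].
\end{equation}

It remains to apply $\iota_Y\iota_{Y_h}^{-1}$ to (\ref{datum}), which we do for each $a$ separately. The polynomial $\hat Y/Y'(h)$ equals $1$ at $h$ and $0$ at the other roots of $Y_h$. So $\theta^{(a)}_1\langle\phi_1,\dots,\phi_s\rangle_a$ is the expression (\ref{iota}), taken at the roots of $Y_h$, for the $s+1$ functions
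\[
\hat Y/Y'(h),\quad (h-z)\phi_1,\quad\dots,\quad(h-z)\phi_s .
\]
The first function lies in $\mathcal P$, and at the roots of $Y$ it equals $\frac{Y(h)}{Y'(h)}\,\frac1{h-z}$. The element of $\mathcal P$ that agrees with $(h-z)\phi_i$ at the roots of $Y_h$ is
\[
(h-z)\phi_i+Y_h\,\bigl[\phi_i/\hat Y\bigr]_- ,
\]
because this expression is regular at $z=0$ and has degree less than $M$. At the roots of $Y$ we have $Y_h=-Y(h)$, so there it equals $\mathsf T\phi_i$. We conclude that $\iota_Y\iota_{Y_h}^{-1}$ sends $\theta^{(a)}_1\langle\phi_1,\dots,\phi_s\rangle_a$ to
\[
\frac{Y(h)}{Y'(h)}\,\mathsf S_a\langle\phi_1,\dots,\phi_s\rangle_a .
\]
Substituting this into (\ref{pencil}) and using $1+\nu-m=2g-1$, we obtain
\begin{equation}\label{kappa}
\kappa=-K_n[Y_\emptyset,E]\big|_{x=0},
\end{equation}
with $K_n$ given by (\ref{rec}).

\smallskip
{\it Step 3: conclusion.} The expression $K_n$ does not depend on $M$, so we can apply Lemma~\ref{lm:indep}. Since $\kappa$ has no pole on $Y_\emptyset'(0)=0$, the second claim of that lemma shows that $K_n$ contains no negative powers of $Y'$. The first claim and the degree of $\kappa$ show that $K_n$ has weight $\nu n^2+1$. Finally, by (\ref{kappa}), $\Psi_{M,n}(0)=\rho(0)-\kappa$ has no pole at $h_1=0$. By (\ref{pole}), the polar coefficients of $R_n$ vanish on the remaining $M-1$ sites, and hence they are zero. \qed

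\section{The bilinear identity and its consequences}\label{s:identity}

Let $K_{n,j}$ be the coefficient of $x^{-j-1}$ in $K_n(x)$. Lemmas~\ref{lm:constraints} and~\ref{lm:solve} together give our main result.

\begin{theorem}\label{thm:main}
Let $g\ge0$, $m\ge1$, and $\nu=2g-2+m\ge0$, and define the kernels by (\ref{K1}) and (\ref{rec}). The generating function (\ref{Z}) with $m$ arbitrary profiles, and each of its deformations (\ref{tau}), satisfies
\begin{equation}\label{modes}
f_{1,j}\,\tau_k\otimes\tau_l=\sum_{n\ge1}K_{n,j}\,\tau_{k-n}\otimes\tau_{l+n}\qquad (j\ge0,\ \ k,l\in\mathbb Z)
\end{equation}
identically in all $2m$ sets of times. Each coefficient of this identity involves finitely many $n$. If $\nu>0$, then no identity of this form with admissible kernels has only finitely many nonzero kernels.
\end{theorem}

\subsection{The two-profile case}
Formulas (\ref{vertex}) show that
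\begin{equation}\label{diag}
e_{a,0}(\,\cdot\,)\big|_{\bar p^{(a)}=p^{(a)}}=f_{a,0}(\,\cdot\,)\big|_{\bar p^{(a)}=p^{(a)}}=0
\end{equation}
whenever the two resulting charges are equal. Indeed, the exponential prefactors cancel, and we take the constant term of $z^{-1}$ times a power series in $z^{-1}$.

Take $g=0$, $k=l$, and $j=0$ in (\ref{modes}). Set $\bar p^{(a)}=p^{(a)}$ for $a\ge2$, and let $p^{(a)}_r=\beta_a\gamma_a^r$ for $a\ge3$. On $\tau_{k-n}\otimes\tau_{k+n}$ we have $Y=x^{2n}(1+\cdots)$. Since $K_n$ has weight $\nu n^2+1$, the second indices of the operators $e_{a,j}$ and $J_{1,j}$ in any monomial of $K_{n,0}$ add up to $\nu n^2=(m-2)n^2$. We show that this is too small for the monomial to survive.

By (\ref{diag}), the indices of the $n$ operators $e_{2,j}$ must add up to at least $n$. For $a\ge3$ we have
\[
s_\lambda\bigl(p^{(a)}\bigr)=H_\lambda^{-1}\prod_{\square\in\lambda}\gamma_a\bigl(\beta_a+c(\square)\bigr),
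\]
where $c(\square)$ is the content of the box. For two states of charge $k$, the combined multiset of contents depends only on the sector. So by (\ref{sign}) and (\ref{HH}), the specialization sends $\theta^{(a)}_A$ with $|A|=M/2$ to $\mathrm{const}/w_A$. For $|B|=M/2-n$, it sends $e_{a,j_1}\cdots e_{a,j_n}\theta^{(a)}_B$ to
\[
\frac{\mathrm{const}}{w_B}\sum_{|I|=n,\ I\cap B=\emptyset}\phi(h_I)\,\frac{\prod_{b\in B,\,i\in I}(h_b-h_i)}{\prod_{i\in I,\,j\notin I\cup B}(h_i-h_j)},
\]
where $\phi$ is a symmetric polynomial of degree $j_1+\dots+j_n$. The sum is symmetric in the sites outside $B$ and has at most simple poles on their diagonals, so it is a polynomial. It is homogeneous of degree $j_1+\dots+j_n-n^2$, and so it vanishes unless $j_1+\dots+j_n\ge n^2$.

A surviving monomial would thus need total index at least $(m-2)n^2+n$. Every term on the right of (\ref{modes}) therefore vanishes.

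\begin{cor}
Under this specialization, (\ref{modes}) is the KP bilinear identity in the times $p^{(1)}$. For $m=3$ this is Theorem~\ref{thm:AC}.
\end{cor}

\begin{remark}
For dessins with general weights and $\bar p^{(a)}=p^{(a)}$, $a=2,3$, the first surviving term is $-\frac14e_{1,0}e_{2,1}^2e_{3,1}^2$. Writing $Z=\sum_\lambda W_\lambda s_\lambda(p^{(1)})$, we find in the lowest degree that
\[
W_{(2,2)}-W_{(1)}W_{(2,1)}+W_{(2)}W_{(1,1)}=\prod_{a=2,3}\Bigl[\bigl(p_2^{(a)}\bigr)^2-p_1^{(a)}p_3^{(a)}\Bigr].
\]
This is the defect of the first Pl\"ucker relation, and it can be checked directly from (\ref{Z}).
\end{remark}

\subsection{The Toda-type equation}
We return to arbitrary $g$, $m$, and weights. In every sector, $[e_{1,i},f_{1,j}]=J_{1,i+j}$ and $[J_{1,i},f_{1,j}]=-2f_{1,i+j}$. For $G=J_{1,1}e_{1,1}-e_{1,2}$ these relations give
\[
Gf_{1,0}+2e_{1,1}f_{1,1}=f_{1,0}G+J_{1,1}^2+J_{1,2}.
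\]
We apply both sides to $\tau_0\otimes\tau_0$ and set $\bar p=p$ in all sets of times. The term $f_{1,0}G$ vanishes by (\ref{diag}). The term $J_{1,2}$ vanishes because it is odd under the exchange of the two factors. Finally, $J_{1,1}=L\otimes1-1\otimes L$, where $L=\sum_r rp^{(1)}_r\partial/\partial p_r^{(1)}$ measures the degree of the cover. Theorem~\ref{thm:main} now gives the following equation.

\begin{cor}
With all $\tau_k=Z$, we have
\begin{equation}\label{Toda}
Z\,L^2Z-(LZ)^2=\sum_{n\ge1}\Bigl(\tfrac12\,GK_{n,0}+e_{1,1}K_{n,1}\Bigr)\,\tau_{-n}\otimes\tau_n\Big|_{\bar p=p}.
\end{equation}
This equation and the constant term $1$ determine $Z$.
\end{cor}

To see the last claim, let $Z_d$ be the part of $Z$ of degree $d$. Within a sector, passing from the charges $(-n,n)$ to $(0,0)$ raises the total size of the two partitions by $n^2$. In degree $d$, the $n$th term on the right thus involves only $Z_{d_1}\otimes Z_{d_2}$ with $d_1+d_2=d-n^2$. The left side is $d^2Z_d$ plus products of parts of lower degree. For example, the three kernels (\ref{K123}) suffice to count all dessins with at most $15$ edges by their three profiles.

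\subsection{The converse statement}
Diagonal solutions of the Toda lattice hierarchy were described by Carrell \cite{Car}. There is a similar description for every $g$ and $m$.

\begin{theorem}
A sequence of series $\tau_k=\sum_{S\text{ of charge }k}c_S|S\rangle^{\otimes m}$ with all $c_S\ne0$ satisfies (\ref{modes}) if and only if it has the form (\ref{tau}).
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, take a sector with $X=\{i,j\}$ and let $k=l$ exceed the charge of $C$ by one. The left side of (\ref{main}) is $c_{C\cup\{i\}}c_{C\cup\{j\}}$ times a fixed nonzero vector, and the right side is $c_Cc_{C\cup\{i,j\}}$ times a fixed vector. The identity therefore fixes the ratio of these two products, which must be the same as for $c_S=H_S^\nu$. So for $\mu_S=c_S/H_S^\nu$, the quotient $\mu_{C\cup\{i\}}/\mu_C$ is unchanged when an element $j\ne i$ is added to $C$ or removed from it. Hence it depends only on $i$.
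\end{proof}

\section{Conclusion}
The KP hierarchy for two-profile Belyi morphisms is a degenerate case of a bilinear identity that holds for all profiles over any compact Riemann surface. Its kernels are iterated residues of an explicit form. They are not claimed to be unique: by Lemma~\ref{lm:constraints}, any admissible solution of the constraint equations gives an identity as well.

We have not constructed a Lax representation for (\ref{modes}), and we have described only its diagonal solutions. Our argument also uses $\nu\equiv m\pmod2$ in Lemma~\ref{lm:sector}, so it does not cover nonorientable bases of odd Euler characteristic. It would be interesting to remove this restriction and to find a matrix-model meaning for the substitution $Y(z)\to(Y(z)-Y(h))/(z-h)^2$ in (\ref{rec}).

\appendix

\section{The collision of two sites}\label{s:app}

We prove that the function $\mathsf c=\iota_Y^{-1}\rho_-(0)$ of Sec.~\ref{s:solve} has no pole on $h_1=h_2$. Put
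\[
\delta=h_1-h_2,\qquad \xi_a=\theta_1^{(a)}+\theta_2^{(a)},\qquad \eta_a=\theta_1^{(a)}-\theta_2^{(a)},\qquad \zeta=\delta^\nu\eta_1\cdots\eta_m,
\]
so that $\xi_a\eta_a=0$ and $\xi_a^2=-\eta_a^2=2\theta_1^{(a)}\theta_2^{(a)}$. Let $\mathcal O=\mathbb Q[h_1,\dots,h_M,x,Y_\emptyset(x)^{-1}]$. Let $\mathcal A$ be the $\mathcal O$-algebra generated by the $\xi_a$, the $\delta\eta_a$, and the $\theta_i^{(a)}$ with $i\ge3$. It has a basis, independent of $x$, consisting of products over $a$ of the elements
\begin{equation}\label{basis}
\theta^{(a)}_B,\qquad \xi_a\theta^{(a)}_B,\qquad \delta\eta_a\theta^{(a)}_B,\qquad \theta^{(a)}_1\theta^{(a)}_2\theta^{(a)}_B,\qquad B\subset\{3,\dots,M\}.
\end{equation}

A tilde will mark objects formed from the sites $3,\dots,M$. For certain $\alpha,\beta\in\mathcal O$,
\[
E_a=\tilde E_a+\alpha\xi_a+\beta\delta\eta_a,\qquad F=\tilde F+\alpha(\partial_1+\partial_2)+\beta\delta(\partial_1-\partial_2).
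\]
These operators and their $x$-derivatives preserve $\mathcal A$. Moreover, $\xi_a$ and $\partial_1+\partial_2$ annihilate $\zeta$. The operators $\delta\eta_a$ and $\delta(\partial_1-\partial_2)$ send $\zeta$ into $\mathcal A$, since $\nu+1\ge m-1$. So, modulo $\mathcal A$, the currents act on multiples of $\zeta$ as $\tilde E_a$ and $\tilde F$.

The terms of $\rho$ in which $A$ contains both sites $1,2$, or neither, lie in $\mathcal A$. The other terms come in pairs $A=B\cup\{1\}$ and $A=B\cup\{2\}$, with
\[
\omega_{B\cup\{1\}}=\delta\,\tilde\omega_B\prod_{j\ge3,\,j\notin B}(h_1-h_j)\prod_{j\in B}(h_2-h_j),\qquad
Y_{B\cup\{1\}}=\frac{x-h_2}{x-h_1}\,\tilde Y_B .
\]
Let $Q$ be a differential polynomial in $Y$ alone, and write $\omega_{B\cup\{1\}}^\nu Q[Y_{B\cup\{1\}}]=\delta^\nu q(h_1,h_2)$ with $q\in\mathcal O$. The corresponding expression for $B\cup\{2\}$ is $(-1)^m\delta^\nu q(h_2,h_1)$. We multiply the two expressions by $\Theta_{\{1\}}=2^{-m}\prod_a(\xi_a+\eta_a)$ and $\Theta_{\{2\}}=2^{-m}\prod_a(\xi_a-\eta_a)$, respectively, and add them. A product with $s$ factors $\eta_a$ then has the coefficient
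\[
2^{-m}\delta^\nu\bigl[q(h_1,h_2)+(-1)^{m+s}q(h_2,h_1)\bigr].
\]
For $s\le m-2$ it is divisible by $\delta^s$ because $\nu\ge m-2$. For $s=m-1$ it is divisible by $\delta^s$ because the bracket is odd in $\delta$. For $s=m$ the bracket is even in $\delta$, so modulo $\delta^{\nu+2}$, and hence modulo $\delta^m$, the coefficient equals
\[
2^{1-m}\delta^\nu\,U^\nu\,\tilde\omega_B^\nu\,Q[\tilde Y_B],\qquad U=\prod_{j\ge3}\Bigl(\frac{h_1+h_2}2-h_j\Bigr).
\]
Restoring the currents and summing over $B$, we obtain
\[
\rho\equiv2^{1-m}\,\zeta\,U^\nu\,\tilde\Psi_{M-2,n-1}\pmod{\mathcal A}.
\]
By the induction hypothesis and Lemma~\ref{lm:constraints}, the right side is a polynomial in $x$. Since the basis (\ref{basis}) does not depend on $x$, it follows that $\rho_-\in\mathcal A$.

It remains to check that the preimages of the elements (\ref{basis}) under (\ref{iota}) are regular at a generic point of $h_1=h_2$. For $i\ge3$, let $\chi_i=Y(z)/\bigl((z-h_i)Y'(h_i)\bigr)$. For $B=\{b_1,\dots,b_t\}$, put
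\[
\chi_B=\Delta(h_B)\,\chi_{b_1}\wedge\dots\wedge\chi_{b_t},\qquad
\varphi=\Bigl(1-\sum_{i\ge3}\chi_i\Bigr)\prod_{b\in B}(z-h_b).
\]
The four elements (\ref{basis}) are the images of
\[
\chi_B,\qquad \varphi\wedge\chi_B,\qquad (2z-h_1-h_2)\varphi\wedge\chi_B,\qquad z\varphi\wedge\varphi\wedge\chi_B,
\]
where each polynomial is replaced by its remainder modulo the monic polynomial $Y$. None of these has $h_1-h_2$ in a denominator, so $\mathsf c$ has no pole on $h_1=h_2$.

\end{document}
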